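\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tm}{\tilde\mu}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fact}[1]{\smallskip\noindent(#1)\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{A short computation of Kazhdan--Lusztig leading coefficients
in type $\tilde B_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the affine Weyl group of type $\tilde B_2$, L.~Wang determined the
leading coefficient $\mu(u,w)$ of the Kazhdan--Lusztig polynomial
$P_{u,w}$ whenever $u$ lies outside the lowest two-sided cell. We give
a short proof of this theorem from Lusztig's string relations and one
identity in a left cell module, and we correct two of the original
tables. We also recover the applications, among them Lusztig's
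conjecture on distinguished involutions for this group.
\end{abstract}

\section*{}
The leading coefficients $\mu(u,w)$ of the Kazhdan--Lusztig polynomials
of a Coxeter group $W$ are the edge weights of its $W$-graph, so they
control the cells and the cell representations [KL]. They are hard to
compute, and even in a symmetric group they can exceed $1$ [MW].

Some of them can be found without computing the polynomials. In type
$\tilde A_n$, star operations show that $\mu(u,w)\le1$ if
$\mathbf a(u)<\mathbf a(w)$ (Xi [X]) or if $u$ is fully commutative
(Green [G2]). In [G1] Green obtains leading coefficients from traces.
For type $\tilde B_2$, Lusztig [L3] used a system of semilinear
equations indexed by dominant weights. Wang [W1] solved these equations
for three infinite families of weights. Together with string relations
and a case analysis of the Kazhdan--Lusztig recursion, this gave
$\mu(u,w)$ for all $u$ outside the lowest two-sided cell. Later
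Batistelli, Bingham and Plaza [BBP] found formulas for the
Kazhdan--Lusztig basis in two of the three regions of the plane, by a
detailed study of Bruhat intervals. Their formulas for the third
region, essentially the cell with $\mathbf a$-value $1$, are
conjectural (see also [COT]).

From now on $W$ has type $\tilde B_2$. Its two-sided cells are $\{e\}$,
$c_1$, $c_2$ and $c_0$, on which Lusztig's $\mathbf a$-function takes
the values $0$, $1$, $2$ and $4$. We reprove the main results of [W1]:

\smallskip
(1) The value of $\mu(u,w)$ for all $u<w$ with $u\notin c_0$
(Theorem 2.1, proved in Sections 3--5). The corrections to the tables
of [W1] are listed in Remark 3.3.

(2) Lusztig's conjecture on distinguished involutions for $W$
(Theorem 2.2), and the failure of local finiteness of the $W$-graph
(Remark 3.3).

(3) A counterexample to the formula proposed in [L3, (12)]
(Remark 4.4).

\smallskip
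The proof of (1) uses only the basic facts of [KL] and Lusztig's list
of the cells. Two observations replace the semilinear equations. First,
the string relations make $\mu$ constant as one argument moves through
$c_1$, apart from four elements. So the pairs in $c_1\times c_2$ and
$c_2\times c_1$ are settled together, by looking at a word of length
two. Second, inside $c_2$ the string relations leave only one family of
coefficients open. That family can be read off from the action of a
Coxeter element on a left cell module, which is essentially a shift on
suitable vectors.

\section{Preliminaries}

\subsection{Notation and standard facts}
Let $S=\{r,s,t\}$ be the set of simple reflections, with $rt=tr$ and
$(rs)^4=(st)^4=e$. Write $l$ for the length, $\le$ for the Bruhat
order, and $\cL(w)$, $\cR(w)$ for the left and right descent sets. The
\emph{mirror image} of an element or a statement is obtained by
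exchanging $r$ and $t$.

The Hecke algebra $\cH$ has a $\mathbb Z[v,v^{-1}]$-basis $T_w$, with
$T_xT_y=T_{xy}$ when lengths add and $(T_p-v^{-1})(T_p+v)=0$ for
$p\in S$. Its Kazhdan--Lusztig basis is
$$C_w=\sum_{u\le w}h_{u,w}T_u,\qquad
h_{u,w}=v^{l(w)-l(u)}P_{u,w}(v^{-2}).$$
In particular $C_p=T_p+v$. For $u<w$ we have $h_{u,w}\in v\mathbb Z[v]$,
and $\mu(u,w)$ is its coefficient of $v$. Put
$\tm(u,w)=\tm(w,u)=\mu(u,w)$ if $u<w$, and $\tm=0$ on equal or
incomparable elements. The following facts, and their right-handed
versions, are in [KL, \S2].

\fact{a} $h_{u,w}=h_{u^{-1},w^{-1}}$. If $l(w)-l(u)$ is even, then
$\tm(u,w)=0$. If $u<w$ and $l(w)-l(u)=1$, then $\mu(u,w)=1$.

\fact{b} If $p\in\cL(w)\setminus\cL(u)$, then $h_{u,w}=vh_{pu,w}$. If
moreover $l(u)<l(w)$, then $\tm(u,w)$ is $1$ for $w=pu$ and $0$
otherwise. Hence, when neither of $\cL(u)$, $\cL(w)$ contains the other,
$\tm(u,w)$ is $1$ for $w\in Su$ and $0$ otherwise.

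\fact{c} $C_pC_w=(v+v^{-1})C_w$ if $p\in\cL(w)$. Otherwise
$C_pC_w=\sum_{z:\,p\in\cL(z)}\tm(z,w)C_z$.

\fact{d} If $\tm(u,w)\ne0$ and $\cL(u)\not\subseteq\cL(w)$, then
$\cR(w)\subseteq\cR(u)$. In particular $\cR$ is constant on left cells.

\subsection{Strings}
Let $I=\{p,p'\}$ be $\{r,s\}$ or $\{s,t\}$. A \emph{left $I$-string} is
a triple $(px,\,p'px,\,pp'px)$ with $\cL(x)\cap I=\emptyset$. An element
lies in such a string exactly when it has just one left descent in $I$.
Consecutive terms have $\mu=1$ and incomparable left descent sets, so a
left string lies in one left cell. Right strings are defined by taking
inverses. The next lemma is Lusztig's [L1, (10.4.2)]. We include a
proof by the familiar device of reading $\mu$ from a bilinear form
(compare [G1] and Springer's formula in [X, 1.2]).

\head{Lemma 1.1} {\it Let $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ be left
$I$-strings, and put $\mu_{ij}=\tm(x_i,y_j)$.

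{\rm(i)} If $x_1$ and $y_1$ have the same left descent in $I$, then
$\mu_{11}=\mu_{33}$, $\mu_{13}=\mu_{31}$ and
$\mu_{22}=\mu_{11}+\mu_{13}$.

{\rm(ii)} Otherwise $\mu_{12}=\mu_{21}=\mu_{23}=\mu_{32}$.}

\head{Proof.} Define a bilinear form by
$\langle T_x,T_y\rangle=\delta_{x,y}$. Multiplication by $C_p$, on
either side, is self-adjoint, and
$\langle C_x,C_y\rangle\equiv\delta_{x,y}+v\,\tm(x,y)\pmod{v^2}$.

Suppose that $x_i$ has descent $p$ and $y_j$ has descent $p'$. By
1.1(b),(c),
\begin{equation}\label{string}
C_{p'}C_{x_i}=C_{x_{i-1}}+C_{x_{i+1}}
+\sum_{z:\,I\subseteq\cL(z)}\tm(z,x_i)C_z,
\end{equation}
where terms with index $0$ or $4$ are omitted. There is a similar
formula for $C_pC_{y_j}$. Both $\langle C_{p'}C_{x_i},C_{y_j}\rangle$
and $\langle C_{x_i},C_pC_{y_j}\rangle$ equal
$(v+v^{-1})\langle C_{x_i},C_{y_j}\rangle$. In their coefficients of
$v$ the sums over $z$ make the same contribution, so
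$$\mu_{i-1,j}+\mu_{i+1,j}=\mu_{i,j-1}+\mu_{i,j+1}.$$
This holds for $i+j$ odd in case (i) and for $i+j$ even in case (ii),
and gives the assertions. \done

\subsection{The cells}
The cells of $W$ were determined by Lusztig [L1, \S11.2]. In terms of
reduced words his list reads as follows.

\fact{a} The cell $c_1$ consists of the elements other than $e$ with
only one reduced word. These are $r$, $t$, $rsr$, $tst$, and the finite
segments of the periodic word $\cdots srst\,srst\cdots$ that contain an
$s$. We call the latter \emph{regular}.

\fact{b} The cell $c_2$ consists of the distinct reduced products
$$[a,m,b]=a\cdot rt(srt)^m\cdot b^{-1},\qquad
a,b\in\{e,s,rs,ts\},\quad m\ge0.$$
For $a=e,s,rs,ts$ the left descent set is $\{r,t\},\{s\},\{r\},\{t\}$
respectively, and $[a,m,b]^{-1}=[b,m,a]$. For $p\in\{r,t\}$ the triple
$([e,m,b],[s,m,b],[ps,m,b])$ is a left $\{p,s\}$-string. Apart from the
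steps in these strings, the only way two elements of $c_2$ differ by a
simple reflection on the left is
$t[rs,m,b]=r[ts,m,b]=[e,m+1,b]$.

\fact{c} The cell $c_0$ is the union of eight right cells. Four of them
consist of the elements
$$z,\qquad rz,\qquad srz,\qquad tsrz$$
respectively, where $z$ runs through the elements with
$\cL(z)=\{s,t\}$. Their left descent sets are
$\{s,t\},\{r,t\},\{s\},\{t\}$. Hence $(z,rz,srz)$ and $(rz,srz,tsrz)$
are left strings. The other four right cells are the mirror images.
Since $c_0$ is the lowest cell, the $C_w$ with $w\in c_0$ span an ideal
of $\cH$.

\section{The main theorem and a conjecture of Lusztig}

By 1.1(a) only length differences greater than $1$ need to be
considered.

\head{Theorem 2.1} {\it Let $u<w$, with $u\notin c_0$ and
$l(w)-l(u)>1$. Then $\mu(u,w)=0$ except in the following cases.

{\rm(i)} $u=[a,m,b]$ and $w=[a,m+1,b]$.

{\rm(ii)} $(u,w)$ or $(u^{-1},w^{-1})$ is $([e,m,b],[a,m+1,b])$ with
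$a\in\{rs,ts\}$.

{\rm(iii)} $\{u,w\}=\{x,y\}$, where $x=[a,0,b]$, the element $y\in c_1$
is regular, $\cL(y)\subseteq\cL(x)$ and $\cR(y)\subseteq\cR(x)$.

{\rm(iv)} $(u,w)$ is $(r,rsrtsr)$ or $(t,tsrtst)$.

\noindent In case {\rm(i)} we have
$\mu(u,w)=1+\delta_{a,s}+\delta_{b,s}$. In the other cases
$\mu(u,w)=1$.}

\medskip
For $u=e$ this is 1.1(b). The other pairs are covered by Propositions
3.1, 3.2, 4.1, 4.3 and 5.1.

Let $\cD_i$ be the set of $z\in W$ with
$l(z)-\mathbf a(z)-2\deg P_{e,z}=i$. Equivalently, the lowest power of
$v$ in $h_{e,z}$ is $v^{\mathbf a(z)+i}$. The elements of $\cD_0$ are
the distinguished involutions of [L2]. Lusztig conjectured the following
description of $\cD_1$ for all finite and affine Weyl groups (see [Sh]).
We prove it for our group in Section 6.

\head{Theorem 2.2} {\it An element $z\in W$ lies in $\cD_1$ if and only
if $\tm(z,d)\ne0$ for some $d\in\cD_0$ in the two-sided cell of $z$.}

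\section{Computing $\mu(u,w)$ between $c_1$ and $c_1\cup c_2$}

\head{Proposition 3.1} {\it If $u,w\in c_1$ and $l(w)-l(u)>1$, then
$\tm(u,w)=0$.}

\head{Proof.} By 1.1(b) we may assume that $u$ and $w$ have the same
first letter and the same last letter. In both words every second letter
is $s$, so $l(w)-l(u)$ is even. \done

Call $(x,y)\in c_2\times c_1$ \emph{compatible} if
$\cL(y)\subseteq\cL(x)$ and $\cR(y)\subseteq\cR(x)$.

\head{Proposition 3.2} {\it Let $x=[a,m,b]$ and $y\in c_1$. Then
$\tm(x,y)=1$ if $m=0$, $y$ is regular and $(x,y)$ is compatible, or if
$(x,y)$ is one of
$$(rt,r),\quad(rsrtsr,r),\quad(rsrt,rsr),\quad(rtsr,rsr)$$
or their mirror images. In all other cases $\tm(x,y)=0$.}

\head{Proof.} If $y\in Sx$, then by 1.3(a),(b) we have $a=e$ and $m=0$,
and $y$ begins with $r$ or $t$. Thus $\cL(y)\subseteq\cL(x)$. So if the
singleton $\cL(y)$ is not contained in $\cL(x)$, the last part of 1.1(b)
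gives $\tm(x,y)=0$. The same holds on the right. We may therefore assume
that $(x,y)$ is compatible.

Suppose first that $y$ is regular. Let $p\in\{r,t\}$, and let
$(y_1,y_2,y_3)$ be a left string of regular elements with first letters
$s,p,s$. By Lemma 1.1(ii),
\begin{align*}
\tm([s,m,b],y_1)&=\tm([e,m,b],y_2)\\
&=\tm([ps,m,b],y_2)=\tm([s,m,b],y_3).
\end{align*}
These are all the pairs $([a,m,b],y_i)$ that are compatible on the
left. A regular word beginning with $r$ or $t$ is the second term of
such a string. A regular word of length at least $3$ beginning with $s$
is the third term of one. The same statements hold on the right.

It follows that on compatible pairs $\tm([a,m,b],y)$ depends only on $m$
and $y$. It also follows that this number does not change when we delete
the first or last letter of $y$, as long as an $s$ remains. Every
regular word can be shortened to $s$ in this way, so the number depends
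only on $m$. We evaluate it on the compatible pair $([e,m,s],rs)$. By
1.1(b) with $p=t$, it is $1$ if $[e,m,s]=trs$, that is, if $m=0$, and it
is $0$ otherwise.

Up to mirror images there remains the case $y\in\{r,rsr\}$ and
$a,b\in\{e,rs\}$. Apply Lemma 1.1(i) to the string $(r,sr,rsr)$. It
shows that $\tm(x,y)$ is unchanged if we replace $a=rs$ by $a=e$ and at
the same time exchange $y=r$ with $y=rsr$. The same holds for $b$. This
reduces us to $x=[e,m,e]$. Now $rt\not\le rsr$, and 1.1(b) with $p=t$
applies to all the other pairs. So the only nonzero value is
$\tm(rt,r)=1$. Undoing the exchanges gives the four listed pairs. \done

\head{Remark 3.3} (1) In particular $\mu(rt,(rsts)^kr)=1$ for all
$k\ge1$, so the $W$-graph is not locally finite.

(2) Proposition 3.2 differs from the arXiv version of [W1] in two
places. The list in [W1, Theorem 7.2] lacks $(s,srts)$, $(rs,rsrts)$ and
$(ts,tsrts)$. For the first pair, $C_{srts}=C_sC_rC_tC_s$ gives
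$P_{s,srts}=1+q$ directly. The other two are inverses of pairs in that
list. Also, [W1, Theorem 8.2(iv)] gives $\mu(rtsrt,w)=1$ for two
elements $w$ of length $11$. These values are $0$ by parity.

\section{Computing $\mu(u,w)$ inside $c_2$}

The first proposition and its right-handed version cover all pairs
whose descent sets differ on at least one side.

\head{Proposition 4.1} {\it Let $x=[a,m,b]$ and $y=[a',n,b']$ with
$a\ne a'$. Then $\tm(x,y)=1$ if $b=b'$ and either

{\rm(i)} $m=n$ and $s\in\{a,a'\}$, or

{\rm(ii)} $|m-n|=1$ and $\{a,a'\}$ is $\{e,rs\}$ or $\{e,ts\}$.

\noindent In all other cases $\tm(x,y)=0$.}

\head{Proof.} If $\cL(x)$ and $\cL(y)$ are incomparable, use 1.1(b) and
1.3(b). Otherwise we may assume by symmetry that $a=e$ and $a'=rs$. Put
$x'=[rs,m,b]$ and $y'=[e,n,b']$. Then $\tm(x,y)=\tm(y',x')$ by Lemma
1.1(i). If this number is nonzero, 1.1(d) applied to both pairs gives
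$\cR(y)\subseteq\cR(x)=\cR(x')\subseteq\cR(y')=\cR(y)$, so $b=b'$.

Let $b=b'$. If $m=n$, the number vanishes by parity. If $m>n$, then $x$
is longer than $y$. By 1.1(b) the number is then $1$ if
$x=ty=[e,n+1,b]$, and $0$ otherwise. If $m<n$, apply the same argument
to $(y',x')$. \done

Put $w_m=[e,m,e]=(rts)^mrt$. For these elements we compute in a left
cell module. Related computations modulo $c_0$ appear in [W2], where
they rest on [W1], and the cell modules are studied in [GP].

\head{Lemma 4.2} {\it For $n<m$ we have $\mu(w_n,w_m)=\delta_{n,m-1}$.}

\head{Proof.} By 1.1(c),(d), the $C_x$ with $r,t\in\cR(x)$ span a left
ideal of $\cH$. Let $V$ be its quotient by the span of those with
$x\in c_0$. This is an $\cH$-module by 1.3(c). It has a basis
$A_m,B_m,D'_m,D''_m$ $(m\ge0)$, the images of $C_{[a,m,e]}$ for
$a=e,s,rs,ts$. Symbols with a negative index stand for $0$. By 1.1(c)
and Proposition 4.1, for $m\ge0$,
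\begin{gather*}
C_sA_m=C_sD'_m=C_sD''_m=B_m,\qquad C_tD'_m=C_rD''_m=A_{m+1}+A_{m-1},\\
C_rB_m=A_m+D'_m,\qquad C_tB_m=A_m+D''_m.
\end{gather*}
In the remaining cases $C_p$ acts by $v+v^{-1}$. Put $D_m=D'_m+D''_m$.
Since $T_p=C_p-v$, we get for $m\ge0$
\begin{align*}
T_sA_m&=B_m-vA_m,\qquad T_sB_m=v^{-1}B_m,\qquad T_sD_m=2B_m-vD_m,\\
T_{rt}A_m&=v^{-2}A_m,\qquad T_{rt}D_m=2v^{-1}(A_{m+1}+A_{m-1})-D_m,\\
T_{rt}B_m&=A_{m+1}+(v^{-1}-v)A_m+A_{m-1}-vD_m+v^2B_m.
\end{align*}
Define
$$X_m=A_m+v^2A_{m-2}-vD_{m-1}+v^2B_{m-1}-v^3B_{m-2}.$$
We claim that
\begin{equation}\label{shift}
T_{rts}X_0=X_1-vX_0,\qquad T_{rts}X_m=X_{m+1}\quad(m\ge1).
\end{equation}
Indeed, $T_sX_m=B_m-vB_{m-1}+(v^2D_{m-1}-vA_m-v^3A_{m-2})$. For $m\ge1$,
$T_{rt}$ sends these three summands to
\begin{gather*}
A_{m+1}+(v^{-1}-v)A_m+A_{m-1}-vD_m+v^2B_m,\\
-vA_m-(1-v^2)A_{m-1}-vA_{m-2}+v^2D_{m-1}-v^3B_{m-1},\\
(2v-v^{-1})A_m+vA_{m-2}-v^2D_{m-1},
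\end{gather*}
whose sum is $X_{m+1}$. For $m=0$ we get $T_{rt}(B_0-vA_0)=X_1-vA_0$.

Since $X_0=A_0$, (\ref{shift}) gives
$T_{rts}^mA_0=\sum_{k=0}^m(-v)^kX_{m-k}$. So for $n<m$ the coefficient
of $C_{w_n}$ in $T_{rts}^mC_{rt}$ is congruent to $-v\delta_{n,m-1}$
modulo $v^2$. On the other hand,
$$T_{rts}^mC_{rt}=T_{w_m}+vT_{w_mr}+vT_{w_mt}+v^2T_{w_mrt},$$
and $T_y\equiv C_y-v\sum_{x<y}\mu(x,y)C_x$ modulo
$\sum_x v^2\mathbb Z[v]C_x$ for every $y$. As $w_n$ is neither $w_mr$
nor $w_mt$, the same coefficient is congruent to $-v\mu(w_n,w_m)$. \done

\head{Proposition 4.3} {\it For $n<m$ we have
$$\mu([a,n,b],[a,m,b])=(1+\delta_{a,s}+\delta_{b,s})\,\delta_{n,m-1}.$$}

\head{Proof.} We reduce along strings, as in [W1, \S5]. Take the left
strings starting at $[e,n,b]$ and $[e,m,b]$. By Proposition 4.1 they
have $\mu_{13}=\delta_{n,m-1}$, so Lemma 1.1(i) gives
$$\mu([a,n,b],[a,m,b])=\mu([e,n,b],[e,m,b])+\delta_{a,s}\delta_{n,m-1}.$$
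Do the same on the right and apply Lemma 4.2. \done

\head{Remark 4.4} Let $W_0=\langle s,t\rangle$. For a dominant weight
$\lambda$ in the root lattice, let $m_\lambda$ be the shortest element
of $W_0\lambda W_0$. In [L3] Lusztig defines polynomials
$b_{\lambda,\lambda'}$ having $\mu(m_\lambda,m_{\lambda'})$ as one
coefficient. For strictly dominant $\lambda'$, the formula proposed in
[L3, (12)] expresses $b_{\lambda,\lambda'}$ as a multiple of
$\sum_{w\in W_0}(-1)^{l(w)}\Phi(w(\lambda'-\rho)-(\lambda-\rho))$, for a
certain function $\Phi$. Here $\rho=\omega_1+\omega_2$ is the sum of the
fundamental weights, numbered so that $s$ fixes $\omega_2$.

Following [W1, Remark 5.3], take $\lambda=4\omega_2$ and
$\lambda'=\omega_1+4\omega_2$. The sum vanishes because $s$ fixes
$\lambda'-\rho$. As elements of $W$ we have $\omega_1=stsr$ and
$2\omega_2=tstrsr$, so $\lambda=tst\,[rs,1,rs]$ and
$\lambda'=stst\,[rs,2,rs]$. Hence $m_\lambda=[rs,1,rs]$ and
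$m_{\lambda'}=[rs,2,rs]$. Proposition 4.3 gives
$\mu(m_\lambda,m_{\lambda'})=1$, so the proposed formula fails.

\section{Computing $\mu(u,w)$ for $w\in c_0$}

The following induction adapts the star operation arguments of [X] and
[G2] to strings of three elements.

\head{Proposition 5.1} {\it If $u\notin c_0$, $w\in c_0$ and
$l(w)-l(u)>1$, then $\tm(u,w)=0$.}

\head{Proof.} Take a counterexample with $l(w)$ minimal. Then
$k=l(w)-l(u)$ is odd, and $\cL(w)\subseteq\cL(u)$ by 1.1(b). Up to
mirror images, $w$ is one of the elements $z$, $rz$, $srz$, $tsrz$ of
1.3(c). Since $u\notin c_0$, the set $\cL(u)$ contains neither $\{r,s\}$
nor $\{s,t\}$. In particular $w\ne z$.

If $w=rz$, then $\cL(u)=\{r,t\}$, so $u=[e,m,b]$. Lemma 1.1(ii) gives
$\tm([s,m,b],z)=\tm(u,w)\ne0$, and $z$ is longer than $[s,m,b]$. By
1.1(b) we get $z=t[s,m,b]\in c_2$, a contradiction.

Otherwise $w=y_3$ for a left $I$-string $(y_1,y_2,y_3)$ in $c_0$. Then
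$u$ has the same single descent in $I$ as $w$, so it lies in a left
$I$-string $(x_1,x_2,x_3)$ outside $c_0$. If $u=x_3$ or $u=x_2$, Lemma
1.1 shows that $\tm(u,w)$ equals $\tm(x_1,y_1)$ or $\tm(x_1,y_2)$
respectively. The length difference is still $k$, which contradicts
minimality. If $u=x_1$, then
$$\tm(u,w)=\tm(x_2,y_2)-\tm(x_1,y_1),$$
and both pairs on the right have length difference $k-2$. For $k>3$ both
terms vanish by minimality. For $k=3$ they are equal by 1.1(a). Indeed,
$x_2=px_1>x_1$ and $y_2=py_1>y_1$ for the same $p\in I$, so $x_1<y_1$ if
and only if $x_2<y_2$. In either case $\tm(u,w)=0$, a contradiction.
\done

This completes the proof of Theorem 2.1.

\section{Proof of Theorem 2.2}

As in [W1], we start from three general results on affine Weyl groups.

\fact{a} (Shi [Sh]) If $z\in\cD_1$, then $\tm(z,d)\ne0$ for some
$d\in\cD_0$ with $d\sim_{LR}z$.

\fact{b} (Springer, see [Sh]) If $d\in\cD_0$, $z\sim_{LR}d$,
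$\tm(z,d)\ne0$ and $z\not\sim_Lz^{-1}$, then $z\in\cD_1$.

\fact{c} (Springer, see [X, 1.3(a)]) If $\tm(x,y)\ne0$ and
$\mathbf a(x)=\mathbf a(y)$, then $x\sim_Ly$ or $x\sim_Ry$.

\smallskip
Since elements of $\cD_0$ are involutions, it remains to prove that
$z\in\cD_1$ when $d\in\cD_0$, $\tm(z,d)\ne0$, and
$z,d\in\Gamma\cap\Gamma^{-1}$ for a left cell $\Gamma$.

We first show that $\Gamma\subseteq c_2$. The lengths of $z$ and $d$
have opposite parity. This excludes $\Gamma=\{e\}$, and it excludes
$\Gamma\subseteq c_1$ as in Proposition 3.1. Suppose that
$\Gamma\subseteq c_0$, and write $\Gamma^{-1}=\{xy\mid\cL(y)=J\}$ with
$x$ and $J$ as in 1.3(c). Let $w=xy\in\Gamma\cap\Gamma^{-1}$. Left
strings connect $y$ to $w$, so $y\in\Gamma$ and $y=y'x^{-1}$ with
$\cR(y')=J$. Right strings connect $y'$ to $y$, so $\cL(y')=J$ too. Thus
$y'$ is the longest element of its double coset under the finite Weyl
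group $W_J$. Such an element is the product of a translation and the
longest element of $W_J$ [L4, \S2], both of which have even length. So
every $w=xy'x^{-1}$ in $\Gamma\cap\Gamma^{-1}$ has even length, which
excludes this case.

Hence $z$ and $d$ have the form $[a,m,a]$, with the same $a$. We claim
that
\begin{equation}\label{degree}
h_{e,[a,m,a]}\equiv\delta_{m,0}\,v^2+(1+\delta_{a,s})\,\delta_{m,1}\,v^3
\pmod{v^4}.
\end{equation}
Since $\mathbf a=2$ on $c_2$, the claim forces $d=[a,0,a]$. Then
$z=[a,1,a]$ by Proposition 4.3, and (\ref{degree}) gives $z\in\cD_1$.

To prove the claim, fix $m$ and put $f(a,b)=h_{e,[a,m,b]}=f(b,a)$. All
congruences are modulo $v^4$. By 1.1(b) we have
$f(a,e)=v^2h_{rt,[a,m,e]}$. So Lemma 4.2 and Proposition 4.1 give
$$f(e,e)\equiv\delta_{m,0}v^2+\delta_{m,1}v^3,\qquad
f(rs,e)\equiv\delta_{m,1}v^3.$$
Let $\tau(H)=\langle H,T_e\rangle$ for $H\in\cH$. Then
$\tau(C_x)=h_{e,x}$ and $\tau(C_pH)=\tau(HC_p)$. Take $y=[s,m,b]$ with
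$b\in\{e,rs\}$. As $r\in\cR(y)$ and $s\in\cL(y)$,
$$\tau(C_rC_y)=(v+v^{-1})\tau(C_y)=\tau(C_yC_s).$$
Expand the two outer terms by (\ref{string}) and its right-handed
version. If $\cL(x)$ or $\cR(x)$ contains $\{r,s\}$, then
$h_{e,x}\equiv0$ by 1.1(b). Therefore
$$f(e,b)+f(rs,b)\equiv f(s,s)\qquad\text{for }b=e\text{ and }b=rs.$$
The case $b=e$ gives (\ref{degree}) for $a=s$. Comparing the two cases
gives $f(rs,rs)\equiv f(e,e)$, and $a=ts$ is the mirror image. This
proves (\ref{degree}) and the theorem. \done

\end{document}
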